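\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\VV}{\mathbf V}
\newcommand{\cV}{\underline{\underline{\mathbf V}}}
\newcommand{\XX}{\mathscr X}
\newcommand{\Ap}{\mathscr A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ind}{Ind}

\title[A homotopy proof of Ollivier's resolution]{A homotopy proof of Ollivier's resolution\\ for principal series of $p$-adic $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a nonarchimedean local field $\mathfrak F$ of residue characteristic $p$. Ollivier showed that the Schneider--Stuhler chain complex of a principal series representation of $\GL_n(\mathfrak F)$ is a resolution over every field, characteristic $p$ included. We give a short proof that uses neither Hecke algebras nor the exactness theorem of Schneider and Stuhler. Translation of the building towards a variable chamber at infinity is homotopic to the identity and lowers the level of a chain by one. This reduces the theorem to the contractibility of the building. The same argument works over any commutative ring and for any split reductive group.
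\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a connected reductive group over a nonarchimedean local field $\mathfrak F$ of residue characteristic $p$. Write $G$ for its group of rational points, $\XX$ for its semisimple building and $d$ for the dimension of $\XX$. Given a \emph{level} $e\geq 0$, Schneider and Stuhler \cite{SS} attach to each facet $F$ a compact open subgroup $I_F^{(e)}$ of $G$. A smooth representation $\VV$ of $G$ then defines a coefficient system $\cV^{(e)}\colon F\mapsto \VV^{I_F^{(e)}}$ and a $G$-equivariant complex of oriented chains
\begin{equation}\label{complex}
0\longrightarrow C_c^{or}(\XX_{(d)},\cV^{(e)})\xrightarrow{\;\partial\;}\cdots\xrightarrow{\;\partial\;}C_c^{or}(\XX_{(0)},\cV^{(e)})\xrightarrow{\;\epsilon\;}\VV\longrightarrow 0 .
\end{equation}
They prove that it is exact when $\VV$ is a finitely generated complex representation and $e$ is large. Other proofs are due to Meyer and Solleveld \cite{MS} and to Bestvina and Savin \cite{BS}. All three require $p$ to be invertible, and in characteristic $p$ exactness can fail already for $\GL_2(\mathbb Q_p)$ (see \cite[Remark 3.2]{OS}).

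\medskip

Ollivier \cite{Ol} proved that, for the principal series of $\GL_n(\mathfrak F)$, exactness holds in every characteristic. Her argument starts from the exactness of \eqref{complex} for the universal representation of level $0$, which is extracted from the proof of \cite[Theorem II.3.1]{SS}. Using the structure of the pro-$p$ Iwahori--Hecke algebra, she identifies a principal series and its spaces of invariants with specializations of their universal counterparts. She then shows that the universal complex consists of free modules after a localization, so that it remains exact when specialized.

\medskip

This note gives a direct proof of her theorem in the following form. Here $G=\GL_n(\mathfrak F)$ with $n\geq1$, the group $B$ is the upper triangular Borel subgroup, $T$ is the diagonal torus, and $T^m$ is its $m$-th congruence subgroup.

\begin{theorem}\label{theo}
Let $\kk$ be a commutative ring, $e\geq 0$ an integer, and $\chi\colon T\to\kk^\times$ a character trivial on $T^{e+1}$. Then the complex \eqref{complex} is exact for $\VV=\Ind_B^G(\chi)$.
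\end{theorem}

The case where $\kk$ is a field and $e=0$ is \cite[Theorem 1.1]{Ol}; the hypothesis on $\chi$ is made there at the start of Section 5. Over a field this hypothesis is necessary (Remark \ref{necessary}). A smooth character satisfies it for all large $e$, and for all $e$ if the field has characteristic $p$.

\medskip

The proof, completed in Section \ref{sec:exact}, compares the different levels. As $e$ grows, the chain complexes increase to the one with constant coefficients $\VV$, which resolves $\VV$ because $\XX$ is contractible. A chain with coefficients in $\VV$ is a family of ordinary chains indexed by the flag variety $B\backslash G$, that is, by the chambers at infinity of $\XX$. We translate each member of the family towards the chamber that indexes it. This operation lowers the level by one, and it is homotopic to the identity through a homotopy that preserves the level. Hence the homology does not depend on the level. Besides the definitions, we use only the contractibility of $\XX$, the Iwasawa decomposition and the Iwahori factorization.

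\medskip

The closest earlier method is that of Opdam and Solleveld \cite[Theorem 2.2]{OpS}; see also \cite{BS}. They contract an apartment to a vertex, extend the contraction to the building by equivariance, and control the coefficients by the Iwahori factorization after averaging over a pro-$p$ group. We follow the same pattern with a variable chamber at infinity in place of the vertex, and no averaging is then needed. The homotopy is built by the classical method of acyclic carriers \cite[\S 13]{Mu}. Shrinking the opposite unipotent subgroup by an element of the torus is also a familiar device: it underlies Jacquet's lemma \cite{Ca} and the presentations of principal series in \cite{SS1} and \cite[Proposition 4.3]{Ol}. A locally analytic analogue of the theorem for $\GL_2$ was obtained by Lahiri \cite{La} through a study of orbits on the projective line.

\medskip

Ollivier suggests in \cite[\S1]{Ol} that the restriction to $\GL_n$ should be unnecessary. Our proof makes no special use of this group, and it also gives the following result (Section \ref{sec:split}).

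\begin{prop}\label{split}
Theorem \ref{theo} holds for every split connected reductive group over $\mathfrak F$, with $T$ a split maximal torus and $B$ a Borel subgroup containing $T$.
\end{prop}

\section{Notations and preliminaries}\label{sec:prelim}

The material of this section is standard; see \cite{Ti} and \cite[I.1--2, II.2]{SS}.

\subsection{}
Let $\mathfrak O$ be the valuation ring of $\mathfrak F$, let $\varpi$ be a uniformizer, and normalize the valuation by $\val(\varpi)=1$. Until Section \ref{sec:split} we take $G=\GL_n(\mathfrak F)$ and $K=\GL_n(\mathfrak O)$. The groups of upper and lower unipotent matrices are $U$ and $U^-$, so that $B=TU$. For $m\geq1$, the group $T^m$ consists of the diagonal matrices with diagonal entries in $1+\varpi^m\mathfrak O$.

The building $\XX$ is a contractible simplicial complex on which $G$ acts by isometries. The apartment of $T$ is the Euclidean space $\Ap=\mathbb R^n/\mathbb R(1,\dots,1)$, cut into facets by the hyperplanes $x_i-x_j=m$ for $i<j$ and $m\in\mathbb Z$. The point $x\in\Ap$ is the class of the additive norm $a\mapsto\min_i(\val(a_i)+x_i)$ on $\mathfrak F^n$. By the Iwasawa decomposition,
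\begin{equation}\label{iwasawa}
G=BK\qquad\text{and}\qquad \XX=U\Ap .
\end{equation}
For $u\in U$ and $x\in\Ap$ we have
\begin{equation}\label{fix}
ux=x\iff x_i-x_j\geq-\val(u_{ij})\ \text{ for all } i<j .
\end{equation}
An element $s\in T$ acts on $\Ap$ by the translation $x_i\mapsto x_i-\val(s_{ii})$. In particular,
\[
t:=\operatorname{diag}(\varpi,\varpi^2,\dots,\varpi^n)
\]
increases each of the functions $x_i-x_j$, $i<j$, by at least $1$.

\subsection{}
For a facet $F\subseteq\Ap$ and any point $x\in F$, the group of level $e$, denoted by $U_F^{(e)}$ in \cite{SS}, is
\[
I_F^{(e)}=\{1+a\ :\ \val(a_{ij})+x_i-x_j>e\ \text{ for all } i,j\}.
\]
The rule $I_{gF}^{(e)}=gI_F^{(e)}g^{-1}$ gives the groups attached to the other facets of $\XX$. For $e=0$ these are the groups $\mathrm I_F$ of \cite{Ol}. The group $I_F^{(e)}$ fixes $F$ pointwise and contains $I_{F'}^{(e)}$ for every face $F'$ of $F$. For fixed $F$, the $I_F^{(e)}$ form a decreasing basis of neighborhoods of $1$ in $G$.

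Let $x\in F\subseteq\Ap$. For $u\in U^-$ the definition reads
\begin{equation}\label{lower}
u\in I_F^{(e)}\iff x_i-x_j<\val(u_{ji})-e\ \text{ for all } i<j .
\end{equation}
Gaussian elimination gives the Iwahori factorization (\cite[Corollary I.2.8]{SS})
\begin{equation}\label{iwahori}
I_F^{(e)}=(I_F^{(e)}\cap U)\;T^{e+1}\;(I_F^{(e)}\cap U^-).
\end{equation}

\subsection{}\label{chains}
Let $(C,\partial)$ be the complex of finite oriented chains of $\XX$ with coefficients in $\kk$, with $\partial=0$ in degree $0$. It is a smooth representation of $G$. As a $\kk$-module it is free, with one generator for each facet; reversing the orientation changes the sign of the generator. A facet that appears as a chain is understood to be oriented.

For a smooth $\kk$-representation $\VV$ of $G$, set
\[
M:=C\otimes_\kk\VV=\bigoplus_F F\otimes\VV
\qquad\text{and}\qquad
M^{(e)}:=\bigoplus_F F\otimes\VV^{I_F^{(e)}}\subseteq M .
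\]
We write $\partial$ also for the differential $\partial\otimes\id$ of $M$, and define the augmentation by $\epsilon(x\otimes v)=v$ for a vertex $x$. The complex \eqref{complex} is the subcomplex $M^{(e)}$ augmented by $\epsilon$. Since $\VV$ is smooth and chains are finite, $M$ is the increasing union of the $M^{(e)}$.

\section{Translation of the building towards a chamber at infinity}\label{sec:translation}

Call a subset of $\Ap$ a \emph{positive half-apartment} if it has the form $\{x: x_i-x_j\geq m\}$ with $i<j$ and $m\in\mathbb Z$. For a facet $F\subseteq\Ap$, let $S(F)\subseteq\Ap$ be the intersection of the positive half-apartments that contain $F$. It is a convex subcomplex containing $F$ and $tF$. It is clear that $S(F')\subseteq S(F)$ for every face $F'$ of $F$, and that $S(sF)=sS(F)$ for $s\in T$.

\begin{lemma}\label{cone}
Let $F$ be a facet of $\Ap$ and $e\geq0$.
\begin{itemize}
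\item[i.] If $u\in U$ and $uF\subseteq\Ap$, then $u$ fixes $S(F)$ pointwise.
\item[ii.] For every facet $E\subseteq S(F)$, we have $I_E^{(e)}\cap U^-\subseteq I_F^{(e)}$.
\item[iii.] We have $I_{tF}^{(e)}\cap U^-\subseteq I_F^{(e+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
i. By \eqref{fix}, the fixed set of $u$ in $\Ap$ is an intersection of positive half-apartments and has nonempty interior. For $x\in F$, the points $x$ and $ux$ of $\Ap$ are equidistant from every point of this set, so they are equal. The fixed set therefore contains $F$, and hence $S(F)$.

ii. Suppose that $u\in U^-$ is not in $I_F^{(e)}$. By \eqref{lower}, there are $i<j$ such that the positive half-apartment $x_i-x_j\geq\val(u_{ji})-e$ contains $F$. It then contains $E$, so $u\notin I_E^{(e)}$.

iii. This follows from \eqref{lower}, because $t$ increases $x_i-x_j$ by at least $1$ for $i<j$.
\end{proof}

\begin{prop}\label{homotopy}
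There is a $B$-equivariant linear map $h\colon C\to C$ of degree $1$ such that, for every facet $F\subseteq\Ap$, the chain $h(F)$ is supported in $S(F)$ and
\begin{equation}\label{eq:homotopy}
(\partial h+h\partial)(F)=tF-F .
\end{equation}
\end{prop}

\begin{proof}
We first define a $T$-equivariant map $h$ on the chains of $\Ap$, by induction on the dimension. Choose one facet $F$ in each $T$-orbit of $i$-dimensional facets. The chain
\[
z=tF-F-h(\partial F)
\]
is supported in $S(F)$. If $i=0$, its coefficients sum to zero. If $i>0$, then \eqref{eq:homotopy} in dimension $i-1$ gives $\partial z=h(\partial\partial F)=0$. Since $S(F)$ is convex, $z$ is the boundary of a chain supported in $S(F)$, which we take as $h(F)$. Put $h(sF)=s\,h(F)$ for $s\in T$. This is unambiguous because a translation that stabilizes a facet is trivial.

By \eqref{iwasawa}, every facet of $\XX$ has the form $uF$ with $u\in U$ and $F\subseteq\Ap$. Put $h(uF)=u\,h(F)$. If $uF=u'F'$ is a second such expression, then $u'^{-1}u$ fixes $S(F)$ pointwise by Lemma \ref{cone}.i, so $F'=F$ and $u\,h(F)=u'h(F')$. Thus $h$ is well defined on $C$. It commutes with $U$ by construction, and with $T$ because $T$ normalizes $U$.
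\end{proof}

We set
\[
\tau:=\id+\partial h+h\partial .
\]
This is a $B$-equivariant endomorphism of $C$, and $\tau(F)=tF$ for every facet $F\subseteq\Ap$.

\section{Chains with coefficients in a principal series representation}\label{sec:chains}

Let $\chi\colon T\to\kk^\times$ be a smooth character, extended trivially across $U$ to $B$. The representation $\VV=\Ind_B^G(\chi)$ consists of the locally constant functions $v\colon G\to\kk$ with $v(bg)=\chi(b)v(g)$ for $b\in B$, and $G$ acts on it by right translation.

We view $c\otimes v\in M=C\otimes_\kk\VV$ as the function $g\mapsto v(g)\,c$. This identifies $M$ with the module of locally constant functions
\[
f\colon G\to C\quad\text{such that}\quad f(bg)=\chi(b)f(g)\ \text{ for } b\in B,\ g\in G .
\]
Indeed, the values of such a function involve only finitely many facets, because $G=BK$ with $K$ compact. For a $B$-equivariant linear map $\theta\colon C\to C$ and $f\in M$, define
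\[
(\tilde\theta f)(g):=g^{-1}\,\theta\bigl(g\cdot f(g)\bigr).
\]

\begin{lemma}\label{tilde}
The map $\theta\mapsto\tilde\theta$ is a ring homomorphism $\operatorname{End}_B(C)\to\operatorname{End}_\kk(M)$, and $\tilde\partial=\partial$.
\end{lemma}

\begin{proof}
The operator $g^{-1}\theta g$ depends only on $Bg$, so $(\tilde\theta f)(bg)=\chi(b)(\tilde\theta f)(g)$. Fix $g\in G$. If $y\in G$ is close enough to $1$, then $f(gy)=f(g)$ and $y$ fixes the two chains $f(g)$ and $(\tilde\theta f)(g)$, whence $(\tilde\theta f)(gy)=(\tilde\theta f)(g)$. So $\tilde\theta f\in M$. The remaining assertions hold because each map $\theta\mapsto g^{-1}\theta g$ is a ring homomorphism fixing $\partial$.
\end{proof}

\begin{prop}\label{level}
Let $e,e'\geq0$ and $\theta\in\operatorname{End}_B(C)$, and suppose that $\chi$ is trivial on $T^{e+1}$. Suppose also that, for every facet $F\subseteq\Ap$, each facet $E$ occurring in $\theta(F)$ satisfies
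\[
E\subseteq\Ap\qquad\text{and}\qquad I_E^{(e)}\cap U^-\subseteq I_F^{(e')} .
\]
Then $\tilde\theta(M^{(e')})\subseteq M^{(e)}$.
\end{prop}

\begin{proof}
Let $F$ and $E$ be any two facets of $\XX$, let $v\in\VV^{I_F^{(e')}}$, and let $w\in\VV$ be the coefficient of $E$ in $\tilde\theta(F\otimes v)$. We must show that $w$ is fixed by $I_E^{(e)}$. By definition,
\[
w(g)=v(g)\cdot\bigl(\text{coefficient of $gE$ in $\theta(gF)$}\bigr).
\]
The group $J=I_E^{(e)}\cap I_F^{(e')}$ fixes $v$ and the oriented facets $E$ and $F$, so this formula shows that it fixes $w$.

It suffices to prove that $w(gy)=w(g)$ whenever $w(g)\neq0$ and $y\in I_E^{(e)}$, since $w$ is then constant on every coset of $I_E^{(e)}$ on which it does not vanish identically. Multiplying $g$ on the left by an element of $U$ changes neither side, so by \eqref{iwasawa} we may assume $gF\subseteq\Ap$. As $w(g)\neq0$, the facet $gE$ occurs in $\theta(gF)$. The hypothesis on $\theta$ therefore gives $gE\subseteq\Ap$ and
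\[
I_{gE}^{(e)}\cap U^-\ \subseteq\ I_{gE}^{(e)}\cap I_{gF}^{(e')}\ =\ gJg^{-1}.
\]
Apply the factorization \eqref{iwahori} to $gyg^{-1}\in I_{gE}^{(e)}$. We get $gyg^{-1}=b\cdot g\gamma g^{-1}$ with $b\in UT^{e+1}$ and $\gamma\in J$. Hence
\[
w(gy)=w(bg\gamma)=\chi(b)\,w(g)=w(g).\qedhere
\]
\end{proof}

\section{Exactness in arbitrary characteristic}\label{sec:exact}

\begin{proof}[Proof of Theorem \ref{theo}]
The character $\chi$ is trivial on $T^{r+1}$ for every $r\geq e$. By parts ii and iii of Lemma \ref{cone}, Proposition \ref{level} applies to $h$ and to $\tau$ respectively, and gives
\begin{equation}\label{drop}
\tilde h(M^{(e)})\subseteq M^{(e)}
\qquad\text{and}\qquad
\tilde\tau(M^{(r+1)})\subseteq M^{(r)}\ \text{ for all } r\geq e .
\end{equation}
So $\tilde h$ and $\tilde\tau$ act on the quotient complex $Q=M/M^{(e)}$. By Lemma \ref{tilde},
\[
\tilde\tau=\id+\partial\tilde h+\tilde h\partial ,
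\]
so $\tilde\tau$ is a chain map inducing the identity on the homology of $Q$. On the other hand, $M$ is the union of the $M^{(r)}$, so by \eqref{drop} every element of $Q$ is killed by a power of $\tilde\tau$. The homology of $Q$ is therefore zero, and the inclusion $M^{(e)}\subseteq M$ is an isomorphism on homology.

Since $\XX$ is contractible, the augmented complex $M\xrightarrow{\epsilon}\VV\to0$ of chains with constant coefficients $\VV$ is exact. Hence so is $M^{(e)}\xrightarrow{\epsilon}\VV\to0$, which is \eqref{complex}.
\end{proof}

\begin{remark}\label{necessary}
If $\kk$ is a field and $\chi(s)\neq1$ for some $s\in T^{e+1}$, then $\cV^{(e)}=0$. Indeed, let $v\in\VV^{I_F^{(e)}}$. If $gF\subseteq\Ap$, then $g^{-1}sg\in I_F^{(e)}$, so $\chi(s)v(g)=v(sg)=v(g)$ and $v(g)=0$. By \eqref{iwasawa}, $v=0$. The hypothesis on $\chi$ in Theorem \ref{theo} thus cannot be removed.
\end{remark}

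\section{A remark about split reductive groups}\label{sec:split}

\begin{proof}[Proof of Proposition \ref{split}]
Let $\Phi^+$ be the set of roots of $T$ in $B=TU$, and let $U^-$ be the opposite unipotent subgroup. Choose a Chevalley system of root homomorphisms $\phi_\alpha\colon\mathfrak F\to G$. Take the corresponding special vertex as the origin of the apartment $\Ap$ of $T$, and let $K$ be the associated maximal compact subgroup. Let $T^{m}$ be the kernel of reduction modulo $\varpi^m$ on the $\mathfrak O$-points of the torus. Once an order on $\Phi^+$ is fixed, the elements of $U$ and of $U^-$ have unique expressions $\prod_{\alpha\in\Phi^+}\phi_\alpha(u_\alpha)$ and $\prod_{\alpha\in\Phi^+}\phi_{-\alpha}(u_{-\alpha})$.

The building is now a contractible polysimplicial complex, and $T$ acts on $\Ap$ by translations. By \cite[\S 7]{BT} and \cite[I.1--2]{SS}, the general properties of the groups $I_F^{(e)}$ listed in Section \ref{sec:prelim} still hold, as do \eqref{iwasawa} and \eqref{iwahori}. For $x\in F\subseteq\Ap$, the equivalences \eqref{fix} and \eqref{lower} become
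\begin{align*}
ux=x&\iff\alpha(x)\geq-\val(u_\alpha)\ \text{ for all }\alpha\in\Phi^+ &&(u\in U),\\
u\in I_F^{(e)}&\iff\alpha(x)<\val(u_{-\alpha})-e\ \text{ for all }\alpha\in\Phi^+ &&(u\in U^-).
\end{align*}
The element $t=\prod_{\alpha\in\Phi^+}\check\alpha(\varpi^{-1})$ increases every positive root, viewed as a function on $\Ap$, by at least $2$. Sections \ref{sec:translation}--\ref{sec:exact} use no other property of $G$. They apply as written once the functions $x_i-x_j$, $i<j$, are replaced by the roots $\alpha\in\Phi^+$, and the entries $u_{ij}$, $u_{ji}$ by $u_\alpha$, $u_{-\alpha}$.
\end{proof}

\end{document}
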